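\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\parindent 0pc
\parskip 6pt

\title[A short proof of the classification of singular solutions]{A short proof of the classification of singular solutions to the subcritical Lane-Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Esposito, Muglia, Sciunzi and Vuono that classifies the positive singular solutions to the subcritical equation $-\Delta_p u=u^q$ in $\R^N\setminus\{0\}$ with $u^{q-p+1}\in L^{N/p}$ near infinity. A change of unknown forces the first contact in the moving plane method to occur where the equation is uniformly elliptic. The classical Hopf lemma then suffices for every $p\in(1,N)$.
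\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the positive solutions to the Lane-Emden equation
\begin{equation}\label{eq:LE}
-\Delta_p u=u^q\quad\text{in }\R^N\setminus\{0\}
\end{equation}
in the range
\begin{equation}\label{eq:range}
1<p<N,\qquad \frac{N(p-1)}{N-p}<q<p^*-1,\qquad p^*=\frac{Np}{N-p}.
\end{equation}

For $p=2$ these solutions are well understood. Gidas and Spruck \cite{GS} showed that none of them extends to a solution in $\R^N$, and Caffarelli, Gidas and Spruck \cite{CGS} showed that they are radial. The symmetry comes from the moving plane method \cite{A,SerrinMov,GNN}, combined with the Kelvin transform.

For $p\ne2$ there is no Kelvin transform, and the operator degenerates at the critical points of $u$. The Liouville theorem in $\R^N$ is due to Serrin and Zou \cite{SZ}. Moving planes were used in \cite{DMMS,Vet,Sciu} to classify the finite energy solutions for $q=p^*-1$. The radial singular solutions were described by Guedda and V\'eron \cite{GV} and by Bidaut-V\'eron \cite{BV}.

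Recently Esposito, Muglia, Sciunzi and Vuono \cite{EMSV} classified the singular solutions to \eqref{eq:LE} such that
\begin{equation}\label{H}\tag{$\mathcal H$}
u^{q-p+1}\in L^{\frac Np}(\R^N\setminus B_R)\quad\text{for some }R>0.
\end{equation}
Our purpose is to give a simpler proof of their theorem. We assume \eqref{eq:range} throughout, and set
\[
\alpha=\frac{p}{q-p+1},\qquad \gamma=\frac{N-p}{p-1},\qquad \delta=N-\alpha q,\qquad K=(\alpha^{p-1}\delta)^{\frac1{q-p+1}}.
\]
Note that $\delta=(p-1)(\gamma-\alpha)$, and that the bounds on $q$ in \eqref{eq:range} mean exactly that $0<\delta<\alpha$.

\begin{thm}[{\cite[Theorem 1.1]{EMSV}}]\label{thm:main}
Let $u\in W^{1,p}_{loc}(\R^N\setminus\{0\})$ be a positive weak solution to \eqref{eq:LE} that satisfies \eqref{H} and whose singularity at the origin is not removable. Then $u=u(r)$ is a function of $r=|x|$, with $u'(r)<0$ for all $r>0$, and
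\begin{equation}\label{eq:limits}
\lim_{r\to0^+}r^\alpha u(r)=K,\qquad \lim_{r\to+\infty}r^\gamma u(r)=\beta\in(0,+\infty).
\end{equation}
Such a solution is unique up to the scaling $u\mapsto\rho^\alpha u(\rho\,\cdot)$, $\rho>0$.
\end{thm}

In \cite{EMSV} the first limit is written as $1$. The scaling above leaves this limit unchanged, so that normalization has to be read as referring to $u/K$.

The proof in \cite{EMSV} starts from sharp bounds for $u$ and $|\nabla u|$ at infinity, obtained through integral decay estimates, Moser iteration and barriers. The planes are then moved separately for $p\ge2$ and for $p<2$. This step uses weighted Hardy, Poincar\'e and Sobolev inequalities, the comparison principles of Damascelli and Sciunzi \cite{DS1,DS2}, and the analysis near the singular set from \cite{EMS}. The classification is finally read off from \cite{BV}.

A different route to symmetry, based on Brock's continuous Steiner symmetrization \cite{Brock}, was taken by Yang \cite{Y} for $q=p^*-1$ and by Xu and Yang \cite{XY} in the range \eqref{eq:range}. The latter construct a modified Steiner flow to classify the solutions to \eqref{eq:LE} that are comparable to $|x|^{-\alpha}$, for which \eqref{H} fails. Together with the results of \cite{SZ}, this gives them the first limit in \eqref{eq:limits} at every non-removable isolated singularity.

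The proof given here treats all $p\in(1,N)$ at once. It needs no weighted Sobolev theory, no symmetrization and no result from \cite{SZ}. Nor does it need a strong comparison principle across critical points, which to our knowledge is available only for $p>3/2$, see \cite{DS2,Le}. We quote only the four classical facts listed in Section~\ref{sec:prelim} and textbook results on planar systems. The variants of \eqref{eq:LE} with a weight or a larger singular set, also studied in \cite{EMSV}, are not considered.

\begin{defn}
A positive function $u\in W^{1,p}_{loc}(\R^N\setminus\{0\})$ is a \emph{weak solution} to \eqref{eq:LE} if
\begin{equation}\label{eq:weak}
\int_{\R^N}|\nabla u|^{p-2}\langle\nabla u,\nabla\varphi\rangle\,dx=\int_{\R^N}u^q\varphi\,dx\qquad\forall\varphi\in C_c^\infty(\R^N\setminus\{0\}).
\end{equation}
The singularity is \emph{removable} if $u$ extends to a $C^1$ weak solution in $\R^N$.
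\end{defn}

This is the strongest of the usual notions of removability, so Theorem~\ref{thm:main} holds a fortiori with any of the others. We derive it from the following two results.

\begin{thm}\label{thm:asymp}
Let $u$ be a positive weak solution to \eqref{eq:LE} satisfying \eqref{H}. Then
\begin{equation}\label{eq:asymp}
|x|^\alpha u(x)\to0\quad\text{and}\quad\frac{|x|\,|\nabla u(x)|}{u(x)}\to\gamma\qquad\text{as }|x|\to+\infty.
\end{equation}
\end{thm}

\begin{thm}\label{thm:sym}
Let $u$ be a positive weak solution to \eqref{eq:LE} satisfying \eqref{eq:asymp}, whose singularity is not removable. Then $u$ is radial and $u'(r)<0$ for all $r>0$.
\end{thm}

The new point is in the proof of Theorem~\ref{thm:sym}. We replace $u$ by an increasing function $U$ of $u$, which solves an equation $-\Delta_pU=F(u,|\nabla U|^p)$. The difference between $U$ and its reflection cannot attain a positive maximum only at points where $F$ is strictly decreasing in its first variable. One choice of $U$ gives this monotonicity in the three troublesome places: near infinity, at the critical points of $u$, and at the reflected singularity. The first contact therefore occurs at a point where the Hopf lemma applies.

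Changing the unknown to gain monotonicity is an old device in uniqueness proofs, see for instance \cite{DiazSaa,BM}. We have not found it used to locate the contact point of the moving planes. The other ingredients are known in substance, and are credited and proved where they appear.

The argument is divided as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} lists the classical tools and proves two auxiliary lemmas.
\item Section~\ref{sec:asymp} contains the proof of Theorem~\ref{thm:asymp}.
\item Section~\ref{sec:sym} contains the proofs of Theorems~\ref{thm:sym} and~\ref{thm:main}.
\end{itemize}

\section{Preliminary estimates}\label{sec:prelim}

From now on $u$ is a positive weak solution to \eqref{eq:LE}. We shall use the following facts.

\begin{itemize}
\item[(F1)] \emph{Regularity} \cite{Serrin,DB,Tolk}. Since $q<p^*-1$, $u$ is locally bounded in $\R^N\setminus\{0\}$. If $-\Delta_pv=f$ weakly in $B_2$ and $|v|+|f|\le C$, then $\|v\|_{C^{1,\theta}(B_1)}\le C'$, with $\theta\in(0,1)$ and $C'$ depending only on $N,p,C$. In particular $u\in C^1(\R^N\setminus\{0\})$. By uniformly elliptic theory, $u$ and all $p$-harmonic functions are smooth where their gradient does not vanish.

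\item[(F2)] \emph{Harnack inequality} \cite{Serrin}. If $v>0$ solves $-\Delta_pv=c(x)v^{p-1}$ in $B_{4r}$ and $r^p|c|\le C$, then $\sup_{B_r}v\le C'\inf_{B_r}v$, with $C'=C'(N,p,C)$.

\item[(F3)] \emph{Weak comparison.} If $v,w$ are $C^1$ on the closure of an annulus, $-\Delta_pv\le-\Delta_pw$ inside and $v\le w$ on the boundary, then $v\le w$. (Test with $(v-w)^+$.)

\item[(F4)] \emph{Hopf's lemmas} \cite[Section 3.2]{GT}. Let $v,w$ be positive $C^1$ functions near $x_0$, both $p$-harmonic or both solving the equation in \eqref{eq:LE}. Suppose that $v(x_0)=w(x_0)$ and $\nabla v(x_0)=\nabla w(x_0)\ne0$. If $v\le w$ in a ball or half-ball centered at $x_0$, then $v=w$ at all its points close to $x_0$. This is the linear statement, because near $x_0$ the difference $w-v$ solves a linear uniformly elliptic equation with smooth coefficients.
\end{itemize}

By (F1), compactly supported Lipschitz functions are admissible in \eqref{eq:weak}. We fix smooth functions $0\le\zeta_\rho\le1$ with $\zeta_\rho=0$ in $B_\rho$, $\zeta_\rho=1$ outside $B_{2\rho}$ and $|\nabla\zeta_\rho|\le2/\rho$. Since $p<N$,
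\begin{equation}\label{eq:cutoff}
\|\nabla\zeta_\rho\|_{L^p(\R^N)}\to0\quad\text{as }\rho\to0.
\end{equation}

The first lemma, with its proof by scaling, goes back to Kichenassamy and V\'eron \cite{KV}; see also \cite[Theorem 2.1]{Sciu}.

\begin{lem}\label{lem:harm}
A positive $p$-harmonic function $h$ in $\R^N\setminus\{0\}$ that tends to zero at infinity is a multiple of $|x|^{-\gamma}$.
\end{lem}

\begin{proof}
Let $a(r)$ and $b(r)$ be the minimum and the maximum of $|x|^\gamma h$ on $\partial B_r$. The functions $c|x|^{-\gamma}\pm\eps$ are $p$-harmonic, so (F3) on large annuli gives $a(r)\le|x|^\gamma h\le b(r)$ for $|x|\ge r$. Thus $a$ is nondecreasing and $b$ is nonincreasing. Moreover $b\le Ca$ by (F2). Hence $a$ and $b$ have finite positive limits $a_0$ and $b_0$ as $r\to0$, and $a_0\le|x|^\gamma h\le b_0$ everywhere.

By (F1), along a sequence $r\to0$ the functions $r^\gamma h(rx)$ converge in $C^1_{loc}(\R^N\setminus\{0\})$ to a $p$-harmonic function $h_0$. On every sphere $\partial B_s$, the function $|x|^\gamma h_0$ has minimum $a_0$ and maximum $b_0$. The set $\{h_0=b_0|x|^{-\gamma}\}$ is then nonempty, relatively closed, and open by (F4). So it is all of $\R^N\setminus\{0\}$, and $a_0=b_0$.
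\end{proof}

The second lemma concerns the set
\[
\Omega:=\{x\in\R^N\setminus\{0\}:\ \nabla u(x)\ne0\}.
\]
It is open, and it is dense because $u$ cannot be constant on a ball. For the Dirichlet problem, the connectedness of this set and the estimate in Step 1 below are due to Damascelli and Sciunzi \cite{DS1}.

\begin{lem}\label{lem:comp}
The set $\Omega$ has no bounded connected component, and $|\nabla u|/u\in L^p(B_R)$ for every $R>0$.
\end{lem}

\begin{proof}
\emph{Step 1: $|\nabla u|^{p-2}|D^2u|\,\chi_\Omega\in L^2_{loc}(\R^N\setminus\{0\})$.}
Let $v=\pm\partial_iu$. In $\Omega$ we have $-\operatorname{div}(A\nabla v)=qu^{q-1}v$, where $A$ is a symmetric matrix with eigenvalues $|\nabla u|^{p-2}$ and $(p-1)|\nabla u|^{p-2}$. Let $\sigma=\min\{1,p-1\}$ and $\eta\in C_c^1(\R^N\setminus\{0\})$. The function $\eta^2(v^\sigma-\eps^\sigma)\chi_{\{v>\eps\}}$ is Lipschitz with compact support in $\Omega$. Testing with it and using Young's inequality, we get
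\[
\int_{\{v>\eps\}}\eta^2|\nabla u|^{p-2}v^{\sigma-1}|\nabla v|^2\,dx
\le C\int_{\{v>\eps\}}\big(|\nabla u|^{p-2}|\nabla\eta|^2+u^{q-1}\eta^2\big)v^{\sigma+1}\,dx.
\]
Since $v\le|\nabla u|$, the right-hand side stays bounded as $\eps\to0$. On the left, $v^{\sigma-1}\ge|\nabla u|^{\sigma-1}\ge c|\nabla u|^{p-2}$ on the support of $\eta$. Since $\nabla v=0$ a.e.\ in $\Omega\cap\{v=0\}$, the claim follows by summing over $i$ and the two signs.

\emph{Step 2.} Let $D$ be a component of $\Omega$, let $\psi\in C^1_c(\R^N\setminus\{0\})$, and set $\theta_\eps=\min\{1,(|\nabla u|/\eps-1)^+\}$. The function $\psi\theta_\eps\chi_D$ is Lipschitz with compact support in $D$, so we may use it in \eqref{eq:weak}. In $D$ we have
\[
|\nabla u|^{p-1}|\nabla\theta_\eps|\le2|\nabla u|^{p-2}|D^2u|\,\chi_{\{|\nabla u|\le2\eps\}}.
\]
By Step 1 and dominated convergence, letting $\eps\to0$ gives
\[
\int_D|\nabla u|^{p-2}\langle\nabla u,\nabla\psi\rangle\,dx=\int_Du^q\psi\,dx.
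\]
We take $\psi=\eta^pu^{1-p}$ with $0\le\eta\in C^1_c(\R^N\setminus\{0\})$. By Young's inequality,
\begin{equation}\label{eq:log}
\int_D\Big(u^{q-p+1}+\frac{|\nabla u|^p}{u^p}\Big)\eta^p\,dx\le C(p)\int_D|\nabla\eta|^p\,dx.
\end{equation}
This extends to all $0\le\eta\in C_c^1(\R^N)$: apply it to $\eta\zeta_\rho$, and use \eqref{eq:cutoff} and Fatou's lemma. If $D$ were bounded, taking $\eta=1$ on $D$ would give a contradiction. Summing \eqref{eq:log} over all components proves the second assertion.
\end{proof}

\section{Proof of the asymptotic estimates}\label{sec:asymp}

Step 1 below is the standard point selection argument of blow-up analysis, see e.g.\ \cite{PQS}. The rescaling in Step 3 follows \cite{Sciu,EMSV}. Here we normalize by the maximum of $u$ on a sphere, so that the sharp decay rate need not be known in advance.

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
\emph{Step 1: the first limit.} Assumption \eqref{H} says that $u^{N/\alpha}$ is integrable near infinity. Suppose that $|x_n|\to\infty$ and $|x_n|u(x_n)^{1/\alpha}\ge c>0$. Let $B^n=B_{|x_n|/2}(x_n)$, let $d_n$ be the distance from $\partial B^n$, and let $y_n$ maximize $d_nu^{1/\alpha}$ in $B^n$. Then $d_n(y_n)u(y_n)^{1/\alpha}\ge c/2$, so
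\[
r_n:=\frac c{16}\,u(y_n)^{-1/\alpha}\le\frac{d_n(y_n)}8.
\]
In $B_{4r_n}(y_n)$ we have $d_n\ge d_n(y_n)/2$, hence $u^{1/\alpha}\le2u(y_n)^{1/\alpha}$ and $r_n^pu^{q-p+1}\le(c/8)^p$. By (F2), $u\ge u(y_n)/C$ in $B_{r_n}(y_n)$. Therefore
\[
\int_{\{|x|\ge|x_n|/2\}}u^{N/\alpha}\,dx\ge c'\,r_n^Nu(y_n)^{N/\alpha}=c'\Big(\frac c{16}\Big)^N
\]
with $c'>0$ independent of $n$, which contradicts \eqref{H}.

\emph{Step 2: a rough decay estimate.} Choose $R_0$ such that $|x|^\alpha u<K$ for $|x|\ge R_0$. Suppose that $|x|^\alpha u$ has a local maximum, with value $k$, at a point $x_0$ with $|x_0|>R_0$. Then $v=k|x|^{-\alpha}$ touches $u$ from above at $x_0$. So $\nabla u(x_0)=\nabla v(x_0)\ne0$, $u$ is smooth near $x_0$, and $D^2u(x_0)\le D^2v(x_0)$. It follows that
\[
k^q|x_0|^{-\alpha q}=-\Delta_pu(x_0)\ge-\Delta_pv(x_0)=K^{q-p+1}k^{p-1}|x_0|^{-\alpha q},
\]
which is impossible because $k<K$. Set $M_R=\max_{\partial B_R}u$. Since $|x|^\alpha u\to0$, we conclude that
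\begin{equation}\label{eq:rough}
u(Rx)\le M_R\,|x|^{-\alpha}\qquad\text{for }R\ge R_0,\ |x|\ge1.
\end{equation}

\emph{Step 3: the second limit.} The function $h_R(x)=u(Rx)/M_R$ has maximum $1$ on $\partial B_1$, and solves
\[
-\Delta_ph_R=R^pu(Rx)^{q-p+1}h_R^{p-1}.
\]
By Step 1 the coefficient tends to zero locally uniformly in $\R^N\setminus\{0\}$ as $R\to\infty$. By (F2) and (F1), every sequence $R\to\infty$ has a subsequence along which $h_R$ converges in $C^1_{loc}(\R^N\setminus\{0\})$ to a positive $p$-harmonic function. The limit vanishes at infinity by \eqref{eq:rough}, so it equals $|x|^{-\gamma}$ by Lemma~\ref{lem:harm}. Hence $|\nabla h_R|/h_R\to\gamma$ uniformly on $\partial B_1$, which is the second limit in \eqref{eq:asymp}.
\end{proof}

\section{Radial symmetry and classification of the solutions}\label{sec:sym}

In this section $u$ satisfies \eqref{eq:asymp}. In particular $|\nabla u|^p/u^{q+1}\to+\infty$ at infinity, and we fix $R$ such that
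\begin{equation}\label{eq:far}
(p-1)|\nabla u|^p>4q\,u^{q+1}\quad\text{in }\R^N\setminus B_R.
\end{equation}
Thus $\Omega$ contains $\R^N\setminus B_R$, which is connected since $N\ge2$. By Lemma~\ref{lem:comp}, \emph{$\Omega$ is connected}.

Set $m=\frac13\min_{\partial B_R}u$. By (F3), $u\ge3m(1-\rho^\gamma|x|^{-\gamma})$ in $B_R\setminus B_\rho$. Letting $\rho\to0$, we find
\begin{equation}\label{eq:near}
u\ge3m\quad\text{in }B_R\setminus\{0\}.
\end{equation}
We extend $u$ to a lower semicontinuous function on $\R^N$ by
\[
u(0):=\ell:=\liminf_{x\to0}u(x)\in[3m,+\infty].
\]
We shall not need to know whether $\ell$ is finite.

\subsection{A change of unknown}
Fix a smooth function $g:(0,\infty)\to(0,\infty)$ with $g'>0$ such that
\begin{itemize}
\item[(a)] $g(s)=\sqrt s$ for $s\le m$;
\item[(b)] $(p-1)sg'(s)>q\,g(s)$ for $s\ge2m$;
\item[(c)] $g''(\ell)\le0$, if $\ell<+\infty$.
\end{itemize}
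To construct it, solve $sg'=\kappa g$ with $g(m)=\sqrt m$, where $\kappa$ is smooth and positive, $\kappa=1/2$ on $(0,m]$ and $\kappa>q/(p-1)$ on $[2m,\infty)$. Since $s^2g''=(s\kappa'+\kappa^2-\kappa)g$, condition (c) is met by taking $\kappa'(\ell)$ sufficiently negative, with $\kappa(\ell)$ fixed.

By (b), $g(s)\ge cs^{q/(p-1)}$ for $s\ge2m$, and $q/(p-1)>1$. Hence $1/g$ is integrable on $(0,\infty)$, and $g(s)\ge c's$ for all $s>0$. Define
\[
U(x):=\int_0^{u(x)}\frac{ds}{g(s)},\qquad x\in\R^N.
\]
The function $U$ is positive, bounded and lower semicontinuous. It is $C^1$ outside the origin and tends to zero at infinity. Since $|\nabla U|=|\nabla u|/g(u)\le C|\nabla u|/u$, Lemma~\ref{lem:comp} gives
\begin{equation}\label{eq:Lp}
|\nabla U|\in L^p_{loc}(\R^N).
\end{equation}
Using $g(u)^{1-p}\varphi$ as a test function in \eqref{eq:weak}, we see that
\begin{equation}\label{eq:U}
-\Delta_pU=F(u,|\nabla U|^p),\qquad F(s,\tau):=\frac{s^q}{g(s)^{p-1}}+(p-1)g'(s)\tau,
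\end{equation}
weakly in $\R^N\setminus\{0\}$. Note that $F>0$ for $\tau\ge0$. We write $F_s=\partial F/\partial s$.

\begin{lem}\label{lem:sign}
Let $x\ne0$. Then $F_s(s,|\nabla U(x)|^p)<0$ in each of the following cases:
\begin{itemize}
\item[(i)] $0<s\le u(x)\le m$;
\item[(ii)] $s=u(x)$ and $\nabla u(x)=0$;
\item[(iii)] $s=\ell<+\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\tau=|\nabla U(x)|^p$. In case (i) we have $|x|\ge R$ by \eqref{eq:near}. By (a) and \eqref{eq:far}, at the point $x$,
\begin{align*}
s^{3/2}F_s(s,\tau)&=\Big(q-\frac{p-1}2\Big)s^{q+1-p/2}-\frac{p-1}4\,\tau\\
&\le u^{-p/2}\Big(q\,u^{q+1}-\frac{p-1}4|\nabla u|^p\Big)<0.
\end{align*}
In cases (ii) and (iii) we have $s\ge3m$, by \eqref{eq:far} and \eqref{eq:near}. In the formula
\[
F_s(s,\tau)=\frac{s^{q-1}}{g(s)^p}\big(q\,g(s)-(p-1)sg'(s)\big)+(p-1)g''(s)\tau,
\]
the first term is then negative by (b). The second vanishes in case (ii), and is nonpositive in case (iii) by (c).
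\end{proof}

\subsection{The moving planes}
For $\lambda>0$ and $x=(x_1,x')$, let
\[
\Sigma_\lambda=\{x_1>\lambda\},\qquad x_\lambda=(2\lambda-x_1,x'),
\]
and write $v_\lambda(x)=v(x_\lambda)$ for any function $v$. In $\overline{\Sigma_\lambda}$ the function $u$ is $C^1$, while $u_\lambda$ is $C^1$ except at the point $0_\lambda=(2\lambda,0)$. The next lemma is a weak form of the second derivative test at a maximum point of $U-U_\lambda$.

\begin{lem}\label{lem:contact}
Suppose that $\lambda>0$ and that $u>u_\lambda$ somewhere in $\Sigma_\lambda$. Then there exist $x\in\Sigma_\lambda$ and $s>0$ such that
\begin{equation}\label{eq:contact}
u_\lambda(x)<s<u(x),\qquad F_s(s,|\nabla U(x)|^p)\ge0,
\end{equation}
and such that $\nabla U(x)=\nabla U_\lambda(x)$ if $x\ne0_\lambda$.
\end{lem}

\begin{proof}
The function $W=U-U_\lambda$ is upper semicontinuous in $\overline{\Sigma_\lambda}$, vanishes on $\partial\Sigma_\lambda$, and satisfies $W\le U\to0$ at infinity. So it attains a maximum $M>0$, and $Q=\{x\in\Sigma_\lambda:W\ge M/2\}$ is compact. For $0<\eps<M/2$ set
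\[
\varphi=(W-M+\eps)^+\chi_{\Sigma_\lambda},\qquad E=\{\varphi>0\}\setminus\{0_\lambda\}\subset Q.
\]
The set $E$ is open. It is nonempty even if the maximum is attained only at $0_\lambda$, because $u(0)$ is defined as a lower limit.

Let $f=F(u,|\nabla U|^p)$, which is positive and bounded on $Q$, and let
\[
J=\big\langle|\nabla U|^{p-2}\nabla U-|\nabla U_\lambda|^{p-2}\nabla U_\lambda,\ \nabla U-\nabla U_\lambda\big\rangle\ge0.
\]
We test \eqref{eq:U} and its reflection with $\varphi\,\zeta_\rho(\cdot-0_\lambda)$ and subtract. The term containing $\nabla\zeta_\rho$ tends to zero as $\rho\to0$, by H\"older's inequality, \eqref{eq:cutoff} and \eqref{eq:Lp}. Fatou's lemma then gives
\[
\int_E(J+f_\lambda\varphi)\,dx\le\int_Ef\varphi\,dx<+\infty.
\]
So $J+f_\lambda\varphi\le f\varphi$ at some point $y_\eps\in E$. Since $0<\varphi(y_\eps)\le\eps$, we get
\begin{equation}\label{eq:point}
f_\lambda(y_\eps)\le f(y_\eps),\qquad J(y_\eps)\le\eps\max_Qf.
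\end{equation}

Along a sequence $\eps\to0$ we have $y_\eps\to x\in Q$. Since $W(y_\eps)\to M$, semicontinuity gives $W(x)=M$. In particular $\nabla W(x)=0$ if $x\ne0_\lambda$. In either case $U_\lambda(y_\eps)\to U(x)-M=U_\lambda(x)$, so that
\[
u_\lambda(y_\eps)\to u_\lambda(x)\in(0,u(x)).
\]
Recall the elementary inequality $J\ge c(|\nabla U|+|\nabla U_\lambda|)^{p-2}|\nabla U-\nabla U_\lambda|^2$. As $J(y_\eps)\to0$ and $\nabla U(y_\eps)\to\nabla U(x)$, it shows that also $\nabla U_\lambda(y_\eps)\to\nabla U(x)$. In the limit, the first inequality in \eqref{eq:point} becomes
\[
F(u_\lambda(x),|\nabla U(x)|^p)\le F(u(x),|\nabla U(x)|^p).
\]
The mean value theorem now gives \eqref{eq:contact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Suppose, for a contradiction, that the set
\[
\Lambda=\{\lambda>0:\ u>u_\lambda\text{ somewhere in }\Sigma_\lambda\}
\]
is nonempty. By Lemma~\ref{lem:sign}(i), the points given by Lemma~\ref{lem:contact} all lie in the bounded set $\{u>m\}$. Hence $\mu=\sup\Lambda$ is finite and positive. Letting $\lambda\downarrow\mu$, we get $u\le u_\mu$ in $\overline{\Sigma_\mu}\setminus\{0_\mu\}$. By the definition of $u(0)$, this holds at $0_\mu$ too.

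\emph{Step 1: there is a contact point in $\Omega\setminus\{0_\mu\}$.} Take $\lambda_n\in\Lambda$ with $\lambda_n\to\mu$, and let $x_n$ and $s_n$ be given by Lemma~\ref{lem:contact}. Up to a subsequence, $x_n\to x_0\in\overline{\Sigma_\mu}$. By lower semicontinuity and \eqref{eq:contact},
\[
u(x_0)\le u_\mu(x_0)\le\liminf_{n\to\infty}u_{\lambda_n}(x_n),\qquad u_{\lambda_n}(x_n)<s_n<u(x_n)\to u(x_0).
\]
Therefore $s_n\to u(x_0)=u_\mu(x_0)$, and
\[
F_s\big(u(x_0),|\nabla U(x_0)|^p\big)\ge0.
\]
Lemma~\ref{lem:sign}(ii) gives $\nabla u(x_0)\ne0$. Lemma~\ref{lem:sign}(iii) gives $u_\mu(x_0)\ne\ell$, so $x_0\ne0_\mu$. For large $n$ we thus have $x_n\ne0_{\lambda_n}$, and $\nabla U(x_n)=\nabla U_{\lambda_n}(x_n)$. Passing to the limit, we see that $x_0$ belongs to
\[
S=\big\{x\in\Omega\setminus\{0_\mu\}:\ u(x)=u_\mu(x),\ \nabla u(x)=\nabla u_\mu(x)\big\}.
\]

\emph{Step 2: the contact spreads.} The set $S$ is relatively closed in $\Omega\setminus\{0_\mu\}$. It is open by (F4), because $u_\mu-u$ is nonnegative on one side of $\partial\Sigma_\mu$ and nonpositive on the other. Since $\Omega$ is connected and $N\ge2$, the set $\Omega\setminus\{0_\mu\}$ is connected, so it equals $S$. As $\Omega$ is dense, $u=u_\mu$ in $\R^N\setminus\{0,0_\mu\}$. But $u_\mu$ is a $C^1$ solution in a neighborhood of the origin, so the singularity of $u$ is removable. This contradiction shows that $\Lambda=\emptyset$.

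\emph{Step 3: conclusion.} The same argument applies in every direction. If $0<|y|<|x|$, the origin lies strictly on the same side as $y$ of the hyperplane that reflects $x$ to $y$. Hence $u(x)\le u(y)$. By continuity, $u$ is radial and nonincreasing. Finally, the nonnegative function $r^{N-1}|u'|^{p-1}$ satisfies
\begin{equation}\label{eq:ode}
\big(r^{N-1}|u'|^{p-1}\big)'=r^{N-1}u^q>0,
\end{equation}
so it is positive for all $r>0$.
\end{proof}

\subsection{The radial solutions}
What remains is known \cite{GV,BV}, and we include a short proof. It uses the quadratic system of Bidaut-V\'eron and Giacomini \cite{BVG} and the usual Emden-Fowler energy (compare \cite{XY}). For the stable manifold theorem and LaSalle's invariance principle we refer to \cite{Teschl}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems~\ref{thm:asymp} and~\ref{thm:sym}, $u$ is radial, $u'<0$ and \eqref{eq:asymp} holds. Let $t=\log r$, $w=r^\alpha u$ and $z=(r^{\alpha+1}|u'|)^{p-1}$. Then $w,z>0$, and \eqref{eq:ode} becomes
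\begin{equation}\label{eq:wz}
\dot w=\alpha w-z^{\frac1{p-1}},\qquad \dot z=w^q-\delta z.
\end{equation}

\emph{Step 1: uniqueness and the limit at infinity.} The positive functions $X=z^{1/(p-1)}/w=r|u'|/u$ and $Y=w^q/z$ satisfy $X^{p-1}Y=w^{q-p+1}$ and
\[
\dot X=X\Big(X-\gamma+\frac Y{p-1}\Big),\qquad \dot Y=Y(N-qX-Y).
\]
By \eqref{eq:asymp}, $(X,Y)\to(\gamma,0)$ as $t\to+\infty$. This equilibrium is a saddle, with eigenvalues $\gamma>0$ and $N-q\gamma<0$, and its unstable direction is the $X$-axis. By the stable manifold theorem, exactly one orbit in $\{Y>0\}$ tends to it, and the convergence is exponential.

Hence $w$ is determined up to a translation in $t$, that is, $u$ is determined up to scaling. Moreover $\frac d{dt}\log(r^\gamma u)=\gamma-X$ is integrable at $+\infty$, which gives the second limit in \eqref{eq:limits}.

\emph{Step 2: the limit at the origin.} Let
\[
H(w,z)=\frac{p-1}p\,z^{\frac p{p-1}}-\alpha wz+\frac{(\alpha-\delta)\alpha^{p-1}}p\,w^p+\frac{w^{q+1}}{q+1}.
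\]
Since $\alpha>\delta$, along \eqref{eq:wz} we have
\[
\dot H=(\alpha-\delta)\big(\alpha w-z^{\frac1{p-1}}\big)\big((\alpha w)^{p-1}-z\big)\ge0,
\]
with equality only when $\dot w=0$. As $t\to+\infty$ we have $(w,z)\to(0,0)$, so $H\to0$. Also $\dot w=(\alpha-X)w\ne0$ for large $t$, because $\gamma>\alpha$. Hence $H<0$ along the whole orbit.

Now $H\ge0$ on the two half-axes, and $H\to+\infty$ at infinity in the quadrant, by Young's inequality and $q+1>p$. So for $t\le0$ the orbit stays in a compact subset of $\{w>0,\ z>0\}$. By LaSalle's principle, its limit set as $t\to-\infty$ consists of orbits on which $\dot w\equiv0$. On such an orbit $z=(\alpha w)^{p-1}$ is constant, so $w^q=\delta(\alpha w)^{p-1}$, that is, $w=K$. Therefore $r^\alpha u(r)\to K$ as $r\to0^+$.
\end{proof}

\begin{rem}
The proof also gives existence. The orbit found in Step 1 defines a solution to \eqref{eq:wz} for large $t$, and the argument of Step 2 continues it to all $t\in\R$. The resulting function $u$ satisfies \eqref{eq:limits}, and hence \eqref{H}, because $\gamma>\alpha$. Scaling multiplies $\beta$ by $\rho^{\alpha-\gamma}$, so there is exactly one solution for each $\beta>0$.
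\end{rem}

\begin{thebibliography}{99}

\bibitem{A} A.~D. Alexandrov, \emph{A characteristic property of spheres}, Ann. Mat. Pura Appl. 58 (1962), 303--315.

\bibitem{BM} G. Barles and F. Murat, \emph{Uniqueness and the maximum principle for quasilinear elliptic equations with quadratic growth conditions}, Arch. Rational Mech. Anal. 133 (1995), 77--101.

\bibitem{BV} M.-F. Bidaut-V\'eron, \emph{Local and global behavior of solutions of quasilinear equations of Emden-Fowler type}, Arch. Rational Mech. Anal. 107 (1989), 293--324.

\bibitem{BVG} M.-F. Bidaut-V\'eron and H. Giacomini, \emph{A new dynamical approach of Emden-Fowler equations and systems}, Adv. Differential Equations 15 (2010), 1033--1082.

\bibitem{Brock} F. Brock, \emph{Continuous rearrangement and symmetry of solutions of elliptic problems}, Proc. Indian Acad. Sci. Math. Sci. 110 (2000), 157--204.

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.

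\bibitem{DMMS} L. Damascelli, S. Merch\'an, L. Montoro and B. Sciunzi, \emph{Radial symmetry and applications for a problem involving the $-\Delta_p(\cdot)$ operator and critical nonlinearity in $\R^N$}, Adv. Math. 265 (2014), 313--335.

\bibitem{DS1} L. Damascelli and B. Sciunzi, \emph{Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations}, J. Differential Equations 206 (2004), 483--515.

\bibitem{DS2} L. Damascelli and B. Sciunzi, \emph{Harnack inequalities, maximum and comparison principles, and regularity of positive solutions of $m$-Laplace equations}, Calc. Var. Partial Differential Equations 25 (2006), 139--159.

\bibitem{DiazSaa} J.~I. D\'iaz and J.~E. Sa\'a, \emph{Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires}, C. R. Acad. Sci. Paris S\'er. I Math. 305 (1987), 521--524.

\bibitem{DB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.

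\bibitem{EMS} F. Esposito, L. Montoro and B. Sciunzi, \emph{Monotonicity and symmetry of singular solutions to quasilinear problems}, J. Math. Pures Appl. 126 (2019), 214--231.

\bibitem{EMSV} F. Esposito, L. Muglia, B. Sciunzi and D. Vuono, \emph{Classification of singular solutions to the subcritical Lane-Emden equation in $\R^N\setminus\{0\}$}, arXiv:2607.05128 (2026).

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{GS} B. Gidas and J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981), 525--598.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{GV} M. Guedda and L. V\'eron, \emph{Local and global properties of solutions of quasilinear elliptic equations}, J. Differential Equations 76 (1988), 159--189.

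\bibitem{KV} S. Kichenassamy and L. V\'eron, \emph{Singular solutions of the $p$-Laplace equation}, Math. Ann. 275 (1986), 599--615.

\bibitem{Le} P. Le, \emph{An improved strong comparison principle for singular $p$-Laplace equations, with applications}, arXiv:2609.07877 (2026).

\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and P. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I: Elliptic equations and systems}, Duke Math. J. 139 (2007), 555--579.

\bibitem{Sciu} B. Sciunzi, \emph{Classification of positive $\mathcal D^{1,p}(\R^N)$-solutions to the critical $p$-Laplace equation in $\R^N$}, Adv. Math. 291 (2016), 12--23.

\bibitem{Serrin} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. 111 (1964), 247--302.

\bibitem{SerrinMov} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. 43 (1971), 304--318.

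\bibitem{SZ} J. Serrin and H. Zou, \emph{Cauchy-Liouville and universal boundedness theorems for quasilinear elliptic equations and inequalities}, Acta Math. 189 (2002), 79--142.

\bibitem{Teschl} G. Teschl, \emph{Ordinary Differential Equations and Dynamical Systems}, Grad. Stud. Math. 140, Amer. Math. Soc., Providence, 2012.

\bibitem{Tolk} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\bibitem{Vet} J. V\'etois, \emph{A priori estimates and application to the symmetry of solutions for critical $p$-Laplace equations}, J. Differential Equations 260 (2016), 149--161.

\bibitem{XY} M. Xu and H. Yang, \emph{Isolated singularities of weak solutions to the quasilinear Lane-Emden equation}, arXiv:2611.30803 (2026).

\bibitem{Y} H. Yang, \emph{Asymptotic behavior of solutions to the critical $p$-Laplace equation near isolated singularities}, arXiv:2611.09440 (2026).

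\end{thebibliography}

\end{document}
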